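\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\SP}{\mathcal{SP}_g}
\newcommand{\OK}{\mathcal{O}_g}
\newcommand{\Z}{\mathbb{Z}}

\title{Homomorphism bounds of signed graphs with no odd-$K_4$ minor\\ and small bounds from arrangements of great circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beaudou, Foucaud and Naserasr characterized the signed bipartite graphs of unbalanced-girth $2k$ that admit a homomorphism from every signed bipartite $K_4$-minor-free graph of unbalanced-girth at least $2k$. They asked whether their theorem remains true when only the odd-$K_4$ is excluded as a signed minor.

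We show that the answer is negative for every $k\geq 2$, and we give the correct characterization for the larger class. It has one more condition, on pairs of crossing chords of a shortest unbalanced cycle, and it can be tested in polynomial time. The results hold for both parities of the unbalanced-girth $g$, so they also cover ordinary graphs of given odd-girth.

As an application, we build a bound of unbalanced-girth $g$ with $\lceil g^2/3\rceil$ vertices for the odd-$K_4$-minor-free class. The previous best order, for the smaller class of $K_4$-minor-free graphs, was $\lfloor g^2/2\rfloor$. Our bound is a subgraph of the signed projective cube.
\end{abstract}

\section{Introduction}

A signed graph $B$ \emph{bounds} a class if every member of the class admits a homomorphism to $B$. Beaudou, Foucaud and Naserasr characterized the bounds of odd-girth $2k+1$ for $K_4$-minor-free graphs of that odd-girth~\cite{BFN17}, and then the bounds of unbalanced-girth $2k$ for signed bipartite $K_4$-minor-free graphs of that unbalanced-girth~\cite[Theorem~4.1]{BFN19}. In both cases the condition is that certain triples of distances can always be realized. Chen and Naserasr extended this approach to partial $t$-trees~\cite{CN}. Foucaud, Naserasr and Xu~\cite{FNX23} built bounds of unbalanced-girth $g$ and order $\lfloor g^2/2\rfloor$ for the $K_4$-minor-free class; to our knowledge these are the smallest known for general $g$.

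For signed graphs, the natural minor to exclude is the odd-$K_4$. The resulting class has unbounded tree-width and contains non-planar graphs. Motivated by a conjecture of Guenin~\cite{Gu05}, the paper~\cite{BFN19} ends by asking whether its main theorem holds for this class. We characterize the bounds of this class (Theorem~\ref{thm:main}), and we show that for every $g\geq4$ the condition on triples alone is not enough (Theorem~\ref{thm:strict}). We then obtain bounds of order $\lceil g^2/3\rceil$ (Theorem~\ref{thm:small}), which improves on~\cite{FNX23} both in the order and in the class that is bounded. We do not determine the smallest possible order; it lies between $g^2/8$ and $\lceil g^2/3\rceil$.

Section~\ref{sec:notation} contains the notation and the results that we quote. The two properties in the characterization are introduced in Section~\ref{sec:prop}, together with a family of examples. The main theorem is proved in Section~\ref{sec:main} and turned into an algorithm in Section~\ref{sec:algo}. Applications follow in Section~\ref{sec:appl}, and Section~\ref{sec:concl} discusses related work and an open problem.

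\section{Notation}\label{sec:notation}

Throughout, $g\geq 3$ is an integer. Graphs are finite and have no loops. For integers $a,b$ we write $a\preceq b$ if $b-a$ is even and nonnegative.

\subsection{Signed graphs and minors}

A \emph{signed graph} is a simple graph with a sign on each edge; in a \emph{signed multigraph} parallel edges are allowed. A closed walk is \emph{balanced} if the product of its signs is positive, and a signed multigraph is balanced if all its cycles are. \emph{Resigning} at a vertex changes the signs of the edges at that vertex. A balanced signed multigraph can be resigned so that all edges are positive. A \emph{digon} is a pair of parallel edges of opposite signs.

\emph{Minors} of signed multigraphs are obtained by deleting, resigning, and contracting positive edges. The \emph{odd-$K_4$} is $K_4$ with all edges negative. As $K_4$ is cubic, having an odd-$K_4$ minor is the same as containing a subdivision of $K_4$ in which the four cycles corresponding to triangles are unbalanced. The \emph{odd-$K_3^2$} consists of three vertices pairwise joined by digons. A multigraph is \emph{$3$-connected} if its underlying simple graph is; in particular, it has at least four vertices. We need three known results.

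\begin{theorem}[Lov\'asz and Schrijver, see {\cite[Theorem 3.2.5]{G90}} or {\cite[Section 2.2]{T16}}]\label{thm:LS}
A $3$-connected signed multigraph with no odd-$K_4$ minor has no odd-$K_3^2$ minor.
\end{theorem}

\begin{theorem}[Gerards \cite{G94}]\label{thm:orient}
Let $G$ be a graph which, with all edges negative, has no odd-$K_4$ minor and no odd-$K_3^2$ minor. Then $G$ has an orientation such that, along every cycle, the numbers of forward and backward edges differ by at most one.
\end{theorem}

\begin{theorem}[Lov\'asz {\cite[Problem 6.67]{L79}}]\label{thm:three}
Three pairwise disjoint edges of a $3$-connected simple graph lie on a common cycle, unless their removal disconnects the graph.
\end{theorem}

\subsection{Weighted graphs and double covers}

A \emph{weighted graph} is a signed multigraph in which each edge $e$ has a positive integer length $\ell(e)$. Signed graphs are regarded as weighted graphs with unit lengths. A weighted graph is \emph{admissible} if every balanced cycle has even length and every unbalanced cycle has length $\succeq g$. The same then holds for closed walks.

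For even $g$, the admissible signed graphs are the signed bipartite graphs of unbalanced-girth at least $g$. For odd $g$, they are, up to resigning, the graphs of odd-girth at least $g$ with all edges negative. We write $\OK$ for the class of admissible signed graphs with no odd-$K_4$ minor, and $\SP$ for the subclass of those whose underlying graph has no $K_4$ minor.

The \emph{double cover} of a weighted graph $H$ has two \emph{points} $v$ and $-v$ over each vertex $v$. An edge $uv$ of sign $\sigma$ gives two edges of the same length, one from $u$ to $\sigma v$ and one from $-u$ to $-\sigma v$. Resigning at $v$ only exchanges the names $v$ and $-v$. The distance in the double cover is denoted by $d$, or $d_H$. If $H$ is admissible, then all walks between two given points have the same parity, and
\begin{equation}\label{eq:girth}
g\preceq d(x,y)+d(x,-y)
\end{equation}
whenever both terms are finite. The ordered pair $(x,y)$ is \emph{tight} if equality holds.

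A \emph{homomorphism} between admissible weighted graphs is a map $f$ on points such that $f(-u)=-f(u)$, and $d(f(u),f(v))\preceq\ell(e)$ for each edge $e=uv$ of the double cover. Homomorphisms can be composed, and for signed graphs this is the usual notion.

The unbalanced cycle $UC_g$ has points $\gamma_i$, $i\in\Z_{2g}$, with $\gamma_i$ adjacent to $\gamma_{i+1}$ and $\gamma_{i+g}=-\gamma_i$. A \emph{tight cycle} of an admissible signed graph is the image $(c_i)$ of $(\gamma_i)$ under a homomorphism. By~\eqref{eq:girth}, $d(c_i,c_j)$ is the distance between $i$ and $j$ in $\Z_{2g}$.

\subsection{Links}

Let $H$ be admissible and $1\leq p\leq g-1$. An ordered pair of points $(u,v)$ is a \emph{link of width $p$} if the double cover has an edge of length $p$ from $u$ to $v$ and an edge of length $g-p$ from $u$ to $-v$. These edges form a digon of length $g$ in $H$. The pairs $(u,u)$ and $(u,-u)$ are also called links; they are \emph{trivial}, and have widths $0$ and $g$. By~\eqref{eq:girth}, a nontrivial link of width $p$ is a tight pair at distance $p$, and so is its image under any homomorphism.

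\begin{lemma}\label{lem:add}
One can add a link between any two distinct vertices of an admissible weighted graph so that it remains admissible.
\end{lemma}

\begin{proof}
Let $u,v$ be points over the two vertices. If they lie over different components, any width works. Otherwise we may assume that $d(u,v)$ is finite. Let $p=d(u,v)$ if $d(u,v)<g$, and otherwise let $p\in\{g-2,g-1\}$ have the parity of $d(u,v)$. Then $p\preceq d(u,v)$. If $d(u,-v)$ is finite, then $g-p\preceq d(u,-v)$: in the first case by~\eqref{eq:girth}, and in the second because $d(u,-v)$ is positive and has the parity of $g-p\in\{1,2\}$. After adding a link $(u,v)$ of width $p$, each new cycle is the new digon or consists of a new edge and an old path. Its length is therefore as required.
\end{proof}

To \emph{glue} two admissible weighted graphs is to take their disjoint union and identify a link of the first with a link of the same width of the second. For trivial links, this identifies two vertices. Every link of the result is a link of one of the two parts.

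\begin{lemma}\label{lem:glue}
Gluing preserves admissibility, the absence of an odd-$K_4$ minor, and the absence of a $K_4$ minor.
\end{lemma}

\begin{proof}
This is clear for trivial links, so let $(u,v)$ be the common link, of width $p$ with $0<p<g$. In either part, a walk from $u$ to $v$ has length $\succeq p$, and a walk from $u$ to $-v$ has length $\succeq g-p$. Hence the cycles that use both parts have the required lengths. A subdivision of $K_4$ has all its branch vertices in one part, and meets the other part in at most one path between the two common vertices. This path can be replaced by the edge of the link that has the same sign.
\end{proof}

\section{Main properties: good triples and crossings}\label{sec:prop}

\subsection{The two properties}

A triple $(p,q,r)$ of nonnegative integers is \emph{good} if it satisfies the triangle inequalities and $p+q+r\preceq 2g$. Its entries are then at most $g$.

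A \emph{chord} is a pair $(a,b)$ of elements of $\Z_{2g}$ with $a\not\equiv b\pmod g$. Two chords \emph{cross} if their four entries are distinct modulo $g$ and alternate around $\Z_g$.

Let $B$ be a nonempty admissible signed graph. A \emph{tight relation} on $B$ is a set $R$ of tight pairs that contains $(x,x)$ for every point $x$, and contains $(y,x)$ and $(x,-y)$ whenever it contains $(x,y)$. We say that $R$ has the \emph{triple property} if the following holds.
\begin{itemize}
\item[(T)] For every $(x,y)\in R$ and every good triple $(p,q,r)$ with $p=d(x,y)$, there is a point $z$ with $(x,z),(y,z)\in R$, $d(x,z)=q$ and $d(y,z)=r$.
\end{itemize}
For $g=2k$, this is the all $k$-good property of~\cite{BFN19}, expressed in the double cover. We say that $R$ has the \emph{crossing property} if both of the following hold.
\begin{itemize}
\item[(X1)] For every $(x,y)\in R$ with $0<p=d(x,y)<g$ and every chord $(s,t)$ crossing $(0,p)$, there is a tight cycle with $c_0=x$, $c_p=y$ and $(c_s,c_t)\in R$.
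\item[(X2)] For every point $x$ and all crossing chords $(a,b)$ and $(s,t)$, there is a tight cycle with $c_0=x$ and $(c_a,c_b),(c_s,c_t)\in R$.
\end{itemize}

If $(x,y)$ is tight, then shortest paths from $x$ to $y$ and from $y$ to $-x$, together with their negatives, form a tight cycle. This gives the following.

\begin{observation}\label{obs:all}
If all pairs of points of $B$ are tight, then the relation consisting of all pairs has the crossing property.
\end{observation}

\subsection{Frames}

A \emph{triangle} $\Delta(p,q,r)$, where $(p,q,r)$ is good and $0<p,q,r<g$, has three vertices $u,v,w$ and links $(u,v)$, $(u,w)$, $(v,w)$ of widths $p,q,r$. Its unbalanced $3$-cycles have lengths $g-p+q+r$, $g+p-q+r$, $g+p+q-r$ and $3g-p-q-r$. Thus goodness is exactly the condition for three such links to be admissible.

To \emph{add a chord} $(a,b)$ to $UC_g$ is to add a link $(\gamma_a,\gamma_b)$ of width $d(\gamma_a,\gamma_b)$; this preserves admissibility. A \emph{cross} is $UC_g$ with two crossing chords added. A cross has no odd-$K_4$ minor. Indeed, in any subdivision of $K_4$ inside it, the unbalanced cycle $UC_g$ corresponds to a $4$-cycle of $K_4$, whereas the $4$-cycles of the odd-$K_4$ are balanced.

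The \emph{frames} form the smallest class that contains the triangles and the crosses and is closed under gluing. A frame is \emph{triangular} if it can be built without crosses. By Lemma~\ref{lem:glue}, frames are admissible and have no odd-$K_4$ minor, and triangular frames have no $K_4$ minor.

\begin{observation}\label{obs:polygon}
The cycle $UC_g$ with any set of pairwise noncrossing chords added is contained in a triangular frame, in which every edge is parallel to an arc of $UC_g$ of the same length and sign.
\end{observation}

Indeed, extend the chords to a triangulation of the $g$-gon, and add all its sides and diagonals as chords.

Call a frame \emph{saturated} if every edge is parallel to a path of unit edges of the same length and sign. Gluing a frame from Observation~\ref{obs:polygon} onto each nontrivial link shows that every frame is contained in a saturated one, and that no cross needs to be added. In a saturated frame, if $d(x,y)\preceq L$, then $x$ and $y$ are joined by a walk of exactly $L$ unit edges.

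Let $R$ be a tight relation on $B$. An admissible weighted graph $H$ is \emph{$R$-extendable} if, for every link $(u,v)$ of $H$ and every $(x,y)\in R$ such that $d(x,y)$ is the width of $(u,v)$, there is a homomorphism $H\to B$ that sends $(u,v)$ to $(x,y)$ and sends every link into $R$.

\begin{lemma}\label{lem:ext}
\begin{itemize}
\item[(i)] $R$ has the triple property if and only if every triangle is $R$-extendable.
\item[(ii)] $R$ has the crossing property if and only if every cross is $R$-extendable.
\item[(iii)] Gluing preserves $R$-extendability.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For triples with $0<p,q,r<g$, condition (T) says that a prescribed image of a nontrivial link of a triangle extends. A prescribed image $x$ of a single point extends by applying (T) first to $(x,x)$ with the triple $(0,p,p)$, and then to the resulting pair. Conversely, we must recover (T) for triples with an entry $0$ or $g$. If $q$ or $r$ is such an entry, one of $\pm x,\pm y$ serves as $z$. Otherwise $y=\pm x$, and we extend from a point of a triangle having a link of width $q$ at that point. Such a triangle exists, as $(q,q+1,1)$ or $(q,q-1,1)$ is good with all entries strictly between $0$ and $g$.

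(ii) Up to a rotation or reflection of $\Z_{2g}$, (X1) is extension from a nontrivial link of a cross, and (X2) is extension from a trivial link.

(iii) First extend to the part containing the prescribed link. The common link is sent to a pair of $R$ whose distance is its width, so we can extend from it to the other part.
\end{proof}

\subsection{Arrangements of great circles and the two properties}

Let $\mathcal A$ be a set of $g$ great circles on the sphere. Let $X$ be the graph whose vertices are the regions of $\mathcal A$, two regions being adjacent if they share an arc. The distance between two regions is the number of circles that separate them. Write $-x$ for the region antipodal to $x$, and choose one region from each antipodal pair. Join two chosen regions $x,y$ by a positive edge if $x$ is adjacent to $y$ in $X$, and by a negative edge if $x$ is adjacent to $-y$. The resulting signed graph $B(\mathcal A)$ has double cover $X$. Since $X$ is bipartite and $d(x,-x)=g$, it is admissible. Each circle separates $x$ from exactly one of $y$ and $-y$, so all pairs are tight.

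\begin{theorem}\label{thm:arr}
If no four circles of $\mathcal A$ have a common point, then the relation consisting of all pairs of points of $B(\mathcal A)$ has the triple property and the crossing property.
\end{theorem}

\begin{proof}
By Observation~\ref{obs:all}, only (T) needs a proof. Fix regions $x,y$, let $S$ be the set of circles separating them, and let $p=|S|$. For a region $z$, put $\psi(z)=(i,j)$, where $i$ and $j$ count the circles that separate $z$ from $x$ and that are, respectively, in $S$ and not in $S$. Then
\[
d(x,z)=i+j,\qquad d(y,z)=p-i+j .
\]
The good triples with first entry $p$ are exactly the triples $(p,i+j,p-i+j)$ for the lattice points $(i,j)$ of the rectangle $Q=[0,p]\times[0,g-p]$. So we must show that $\psi$ attains every lattice point of $Q$.

The map $\psi$ sends edges of $X$ to edges of the square grid. A tight cycle with $c_0=x$ and $c_p=y$ is sent to the boundary of $Q$, traversed once. Suppose that an interior lattice point $P$ is not attained. Then the image of every closed walk of $X$ has a winding number around $P$, and for this tight cycle the winding number is $\pm1$.

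The graph $X$ is embedded in the sphere, with one face of length $2m$ around each point that lies on $m\geq2$ circles. Hence its faces have length $4$ or $6$. A closed grid walk of length at most $6$ lies in a lattice rectangle with a side of length at most $1$. Such a rectangle has no interior lattice point, so the image of each face boundary has winding number $0$ around $P$. But every cycle of $X$ is, as an integer $1$-chain, a sum of oriented face boundaries, and the winding number is additive. This is a contradiction.
\end{proof}

\section{Main theorem: characterizing bounds}\label{sec:main}

\begin{theorem}\label{thm:main}
An admissible signed graph $B$ bounds $\OK$ if and only if some nonempty subgraph of $B$ has a tight relation with the triple property and the crossing property.
\end{theorem}

With the crossing property left out, the same proof gives the characterization of the bounds of $\SP$ from~\cite{BFN17,BFN19}. The main step is to map every member of $\OK$ to a frame.

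\subsection{Folding into frames}

We say that $H$ \emph{folds} into $H'$ if there is a homomorphism $H\to H'$ that sends links to links. The next two lemmas deal with the pieces that cannot be decomposed further. The first is a weighted form of Gerards' argument for mapping graphs to odd cycles~\cite{G88}.

\begin{lemma}\label{lem:cycle}
A connected admissible weighted graph $H$ with no odd-$K_4$ minor and no odd-$K_3^2$ minor has a homomorphism to $UC_g$.
\end{lemma}

\begin{proof}
Replace each positive edge by a path of two negative edges and apply Theorem~\ref{thm:orient}. For each directed edge $e$ of $H$, let $\varepsilon(e)$ be the number of forward edges minus the number of backward edges on the corresponding path. Then $\varepsilon$ changes sign under reversal, and it is odd exactly on the negative edges. Its sum is $0$ on balanced cycles and $\pm1$ on unbalanced cycles.

Give $e$ the cost $\ell(e)+g\varepsilon(e)$. By admissibility, every closed walk has even and nonnegative cost. Let $h(v)$ be the least cost of a walk from a fixed vertex to $v$. For an edge $e$ directed from $u$ to $v$, we have $h(v)-h(u)\preceq \ell(e)+g\varepsilon(e)$ and $h(u)-h(v)\preceq\ell(e)-g\varepsilon(e)$. Hence
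\[
|h(v)-g\varepsilon(e)-h(u)|\preceq \ell(e).
\]
Since $\gamma_{h(v)-g\varepsilon(e)}$ is $\gamma_{h(v)}$ multiplied by the sign of $e$, the map $\pm v\mapsto\pm\gamma_{h(v)}$ is a homomorphism.
\end{proof}

The second lemma is a version of the familiar retraction of a bipartite graph onto an isometric tree. Let $A$ be a connected admissible weighted graph with all edges positive, and let $u_1,u_2,u_3$ be vertices of $A$, not necessarily distinct. Since closed walks of $A$ have even length, there are nonnegative integers $a_1,a_2,a_3$ with $a_i+a_j=d_A(u_i,u_j)$ for $i\neq j$. We call them the \emph{legs}.

\begin{lemma}\label{lem:tripod}
Let $o,x_1,x_2,x_3$ be points of a saturated frame $\Phi$ with $d(o,x_i)\preceq a_i$ for each $i$. Then there is a homomorphism $f\colon A\to\Phi$ with $f(u_i)=x_i$ for each $i$.
\end{lemma}

\begin{proof}
Choose walks $o=w_i(0),w_i(1),\dots,w_i(a_i)=x_i$ of unit edges, and a point $o'$ at distance $1$ from $o$. For a vertex $t$ of $A$, let $h_i(t)=a_i-d_A(u_i,t)$. For $i\neq j$, the triangle inequality gives
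\begin{equation}\label{eq:h}
h_i(t)+h_j(t')\preceq d_A(t,t').
\end{equation}
Taking $t'=t$, we see that the three numbers $h_i(t)$ have the same parity, and that at most one of them is positive. If $h_i(t)>0$, put $f(t)=w_i(h_i(t))$. If none is positive, put $f(t)=o$ when they are even and $f(t)=o'$ when they are odd. Put $f(-t)=-f(t)$. Then $f(u_i)=x_i$.

Let $tt'$ be an edge of length $\ell$, so that $|h_i(t)-h_i(t')|\preceq\ell$ for each $i$. We check that $d(f(t),f(t'))\preceq\ell$.
\begin{itemize}
\item If $h_i(t)>0$ and $h_j(t')>0$, follow $w_i$ when $i=j$. When $i\neq j$, go through $o$ and use~\eqref{eq:h}.
\item If $h_i(t)>0$ and no $h_j(t')$ is positive, then $d(f(t),f(t'))\preceq h_i(t)+|h_i(t')|\preceq\ell$.
\item If no value is positive at $t$ or at $t'$, the distance is $0$ or $1$ according to the parity of $\ell$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:fold}
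Let $H$ be an admissible weighted graph. If $H$ has no $K_4$ minor, then it folds into a triangular frame. If $H$ has no odd-$K_4$ minor, then it folds into a frame.
\end{theorem}

\begin{proof}
We prove the first statement and then the second, each by induction on the number of vertices. Cases 1 to 3 are common to both and introduce no cross. Case 4 only arises for the second, since a $3$-connected graph has a $K_4$ minor.

\paragraph{Case 1: $H$ has at most three vertices.}
Add isolated vertices until there are three, and add a link between each two by Lemma~\ref{lem:add}. These links form a triangle. Each edge of $H$ has length $\succeq$ that of the parallel edge of the triangle with the same sign, so $H$ folds into the triangle.

\paragraph{Case 2: $H$ is disconnected or has a cut vertex.}
Write $H$ as the union of two smaller graphs with at most one common vertex. Fold each into a frame. Glue the two frames at the images of the common vertex, or at arbitrary points if there is none.

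\paragraph{Case 3: $H$ is $2$-connected and has a separating pair $\{u,v\}$.}
Write $H=H_1\cup H_2$, where $H_1$ and $H_2$ are connected, edge-disjoint, have fewer vertices than $H$, and share only $u$ and $v$. Put all edges joining $u$ and $v$ in $H_1$, so that every link of $H$ lies in one of the parts.

Suppose that both parts are unbalanced. By $2$-connectivity, each $H_i$ contains two disjoint paths from $\{u,v\}$ to an unbalanced cycle, and hence $u$--$v$ paths of both signs. Add a link $(u,v)$ to $H$ by Lemma~\ref{lem:add}, and let $H_i'$ be $H_i$ together with this link. A subdivision of $K_4$ in $H_i'$ uses at most one new edge, which can be replaced by a path of the same sign in the other part. So the induction hypothesis applies to $H_1'$ and $H_2'$. Fold them into frames, and glue these along the images of the new link.

Suppose now that one part, $A$, is balanced. Resign so that its edges are positive, and replace $A$ by a positive edge $uv$ of length $d_A(u,v)$. A subdivision of the new graph, with the same lengths and signs, is contained in $H$, so the induction hypothesis applies. Let $f$ fold the new graph into a saturated frame. Extend $f$ to $A$ by Lemma~\ref{lem:tripod}, with $u_1=u$, $u_2=u_3=v$ and $o=f(v)$. As $A$ contains no digon, $H$ folds into this frame.

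\paragraph{Case 4: $H$ is $3$-connected.}
By Theorem~\ref{thm:LS}, $H$ has no odd-$K_3^2$ minor. Let $H_0$ be the underlying simple graph, and let $D$ be the set of edges of $H_0$ that carry a digon.

Suppose first that $|D|\leq2$, or that all edges of $D$ have a common vertex. Map $H$ to $UC_g$ by Lemma~\ref{lem:cycle}. The images of the nontrivial links are chords. Either no two of them cross, or they form just two crossing chords. So $H$ folds into a frame given by Observation~\ref{obs:polygon}, or into a cross.

Otherwise $D$ contains three edges with no common vertex. They do not lie on a common cycle of $H_0$, since contracting the rest of that cycle would give an odd-$K_3^2$. It follows that they are pairwise disjoint. Indeed, they do not form a triangle. If they formed a path $abcd$, it could be closed to a cycle in the connected graph $H_0-\{b,c\}$. If they formed a path $abc$ and a disjoint edge $e$, the $2$-connected graph $H_0-b$ would contain two disjoint paths from $\{a,c\}$ to the ends of $e$.

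By Theorem~\ref{thm:three} and $3$-connectivity, $H$ therefore consists of two disjoint connected graphs $A$ and $A'$, joined only by the edges between three disjoint pairs $u_iu_i'$. Both $A$ and $A'$ are balanced. For suppose that $A$ has an unbalanced cycle $C$. Take two disjoint paths from $C$ to $A'$, and join their ends by a path in $A'$. The two paths enter $A'$ along two of the digons, and these digons together with $C$ give an odd-$K_3^2$ minor.

Resign so that $A$ and $A'$ are positive. Replace $A$ by a star with centre $o$ and positive edges $ou_i$ whose lengths are the legs $a_i$; if $a_i=0$, take $o=u_i$. Do the same for $A'$. Each cycle of the new graph has the length and sign of a closed walk of $H$, so the new graph is admissible. Its underlying simple graph consists of three internally disjoint paths between two vertices, so it has no $K_4$ minor. By the first statement of the theorem, it folds into a saturated frame. Lemma~\ref{lem:tripod} extends the map to $A$ and to $A'$, neither of which contains a digon.
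\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Suppose that $R$ is a tight relation with both properties on a nonempty subgraph of $B$. By Lemma~\ref{lem:ext}, every frame is $R$-extendable, and so has a homomorphism to $B$. By Theorem~\ref{thm:fold}, every member of $\OK$ has a homomorphism to a frame. Hence $B$ bounds $\OK$.

Conversely, suppose that $B$ bounds $\OK$. Passing to a subgraph, we may assume that no proper induced subgraph of $B$ does so. Let $\mathcal W$ be the class of admissible weighted graphs with no odd-$K_4$ minor. Every member of $\mathcal W$ has a homomorphism to $B$, because subdividing its edges into unit edges, and merging parallel unit edges, gives a member of $\OK$.

Let $R$ be the set of tight pairs $(x,y)$ such that, for every $H\in\mathcal W$ and every link $(u,v)$ of $H$ of width $d(x,y)$, some homomorphism $H\to B$ sends $(u,v)$ to $(x,y)$. This set is closed under $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(x,-y)$. For each tight pair outside $R$, fix a \emph{witness}: a member of $\mathcal W$ with a distinguished link for which the required homomorphism does not exist.

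Given $H\in\mathcal W$, build $H^*$ as follows. Glue a copy of $UC_g$ at each vertex of $H$. On each link of $H$, trivial or not, glue a copy of each witness whose distinguished link has the same width. Then $H^*\in\mathcal W$ by Lemma~\ref{lem:glue}. Any homomorphism $H^*\to B$ sends each link of $H$ to a tight pair whose distance is its width; for trivial links this is due to the copies of $UC_g$. The witnesses force this pair to be in $R$.

In particular, every member of $\OK$ maps to the subgraph induced by the vertices $x$ with $(x,x)\in R$. By minimality this subgraph is $B$, so $R$ is a tight relation. Applying the definition of $R$ to $H^*$ shows that every $H\in\mathcal W$ is $R$-extendable. As $\mathcal W$ contains the triangles and the crosses, Lemma~\ref{lem:ext} completes the proof.
\end{proof}

\subsection{The crossing property cannot be dropped}

Let $g\geq4$. Take $UC_g$, two new vertices $t$ and $t'$, and links $(t,\gamma_0)$, $(t,\gamma_2)$, $(t',\gamma_1)$, $(t',\gamma_3)$, each of width $2$. This weighted graph is contained in a frame, namely a cross with a copy of $\Delta(2,2,2)$ glued on each of the chords $(0,2)$ and $(1,3)$. Subdividing it into unit edges gives a signed graph $F_g\in\OK$ with $5g-6$ vertices.

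\begin{lemma}\label{lem:F}
For $g\geq 4$, the signed graph $F_g$ has no homomorphism to a member of $\SP$.
\end{lemma}

\begin{proof}
Suppose that $F_g\to G\in\SP$. The image of $UC_g$ is a tight cycle $(c_i)$, lying over a cycle $C$ of length $g$ in $G$. Let $z$ be the image of $t$, and put $\phi(i)=d(z,c_i)$. Consecutive values of $\phi$ differ by $1$, and
\[
\phi(i)+\phi(i+g)\geq g,\qquad \phi(0)=\phi(2)=2,\qquad \phi(g)=\phi(g+2)=g-2 .
\]
As $g\geq4$, no $c_i$ is at distance $2$ from both $c_0$ and $c_2$. So $\phi\geq1$, and $z$ lies over a component $K$ of $G-V(C)$.

If $i$ is a local minimum of $\phi$, then a shortest path from $z$ to $c_i$ meets the tight cycle only at $c_i$. Hence the vertex under $c_i$ has a neighbour in $K$. Since $G$ has no $K_4$ minor, $K$ has at most two neighbours on $C$. The local minima of $\phi$ therefore lie in at most two classes modulo $g$.

We claim that $\phi(1)=3$ and $\phi(g+1)=g-1$. Suppose not. Replacing $z$ by $-z$ if necessary, we have
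\[
\phi(0)=\phi(2)=q,\qquad\phi(1)=q-1,\qquad \phi(g)=\phi(g+2)=g-q,
\]
where $q\in\{2,g-2\}$. Then $1$ is a local minimum, and $g+1$ is a local maximum, of value $g-q+1$. Descending from $g+1$ on both sides, we reach local minima $g+1-a$ and $g+1+b$, of values $g-q+1-a$ and $g-q+1-b$. Since $\phi\geq1$, we have $1\leq a,b\leq g-2$, so neither minimum is congruent to $1$ modulo $g$. They must then be congruent to each other, that is, $a+b=g$. But now they are antipodal, and their values add up to $g-2q+2<g$. This contradiction proves the claim.

Since $\phi(-1)+\phi(g-1)\geq g=\phi(0)+\phi(g)$, the claim shows that $0$ or $g$ is a local minimum. Similarly, $2$ or $g+2$ is a local minimum. So the neighbours of $K$ on $C$ are exactly the vertices under $c_0$ and $c_2$. In the same way, $t'$ gives a component of $G-V(C)$ whose neighbours on $C$ are exactly the vertices under $c_1$ and $c_3$. These two components are distinct, and together with $C$ they give a $K_4$ minor.
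\end{proof}

\begin{theorem}\label{thm:strict}
For every $g\geq4$, there is an admissible signed graph that bounds $\SP$ but does not bound $\OK$. In particular, for every $k\geq2$, Theorem~4.1 of~\cite{BFN19} becomes false if ``no $K_4$ minor'' is replaced by ``no odd-$K_4$ minor''.
\end{theorem}

\begin{proof}
We adapt to signed graphs the construction of restricted dualities of Ne\v set\v ril and Ossona de Mendez~\cite{NO06,NO08}. Let $m=|V(F_g)|\geq g$. Recall that a graph has \emph{tree-depth} at most $m$ if there is a rooted forest on its vertices, with at most $m$ levels, such that every edge joins a vertex to one of its ancestors. By~\cite{NO06}, there is $N\geq m$ such that every $K_4$-minor-free graph has a proper $N$-colouring in which any $m$ colour classes induce a subgraph of tree-depth at most $m$.

A signed graph of tree-depth at most $m$ has a sign-preserving homomorphism to one of its subgraphs with at most $M$ vertices, where $M$ depends only on $m$. To see this, work up the forest from the leaves, and identify sibling subtrees (and finally whole trees) that are isomorphic, including their signed edges to ancestors. At each level the number of remaining isomorphism types is bounded in terms of $m$. Let $U\in\SP$ be the disjoint union of all members of $\SP$ with at most $M$ vertices, taken with all their signatures.

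Let $I$ range over the $m$-subsets of $\{1,\dots,N\}$. Define a signed graph $B_0$ whose vertices are the tuples $(i,(u_I)_{I\ni i})$ with $1\leq i\leq N$ and $u_I\in V(U)$. Two vertices $(i,u)$ and $(j,u')$ with $i\neq j$ are joined by an edge of sign $\sigma$ if $u_Iu'_I$ is an edge of $U$ of sign $\sigma$ for every $I\supseteq\{i,j\}$.

Let $G\in\SP$ have a colouring $\chi$ as above. For each $I$, choose a sign-preserving homomorphism $f_I$ to $U$ from the subgraph induced by the colours in $I$. Then $v\mapsto(\chi(v),(f_I(v))_{I\ni\chi(v)})$ is a sign-preserving homomorphism $G\to B_0$.

On the other hand, a subgraph of $B_0$ with at most $m$ vertices has all its first coordinates in some $I$, so it maps to $U$ by the coordinate $u_I$. Thus $B_0$ has no unbalanced cycle of length less than $g$, and by Lemma~\ref{lem:F} there is no homomorphism $F_g\to B_0$.

If $g$ is even, let $B$ be the bipartite graph $B_0\times K_2$, with signs inherited from $B_0$. If $g$ is odd, let $B$ be the subgraph of negative edges of $B_0$; recall that in this case every member of $\SP$ can be resigned so that all edges are negative. In both cases $B$ is admissible, bounds $\SP$, and maps to $B_0$. Hence $F_g$ does not map to $B$.
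\end{proof}

\section{Algorithms}\label{sec:algo}

\begin{proposition}
Given $g$ and an admissible signed graph $B$, one can decide in polynomial time whether $B$ bounds $\OK$.
\end{proposition}

\begin{proof}
We may assume that $g\leq|V(B)|$, as otherwise $UC_g$ does not map to $B$. Start with $B'=B$, and let $R$ be the set of all tight pairs. Repeat the following steps, with distances and tight cycles taken in the current graph $B'$, until nothing changes.
\begin{enumerate}
\item Delete from $B'$ each vertex $x$ with $(x,x)\notin R$, and delete from $R$ the pairs involving $\pm x$.
\item Delete from $R$ each pair that is no longer tight or violates (T) or (X1), and each pair $(x,x)$ such that $x$ violates (X2). Delete also their images under the symmetries of a tight relation.
\end{enumerate}
Each test asks for at most four further points. Indeed, a tight cycle with prescribed points in prescribed positions exists exactly when, after including their negatives, consecutive prescribed points are at distance $\preceq$ the gap between their positions. So the procedure takes polynomial time.

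If $B'$ is nonempty at the end, then $B$ is a bound by Theorem~\ref{thm:main}. Conversely, suppose that a nonempty subgraph $B^*$ has a tight relation $R^*$ with both properties. By~\eqref{eq:girth}, a tight pair of $B^*$ is tight, with the same distance, in every graph between $B^*$ and $B$. By induction, no vertex of $B^*$ and no pair of $R^*$ is ever deleted.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Application to small bounds}

By Theorems~\ref{thm:arr} and~\ref{thm:main}, any arrangement with no four concurrent circles gives a bound. Each triple point saves a vertex, so finding the best such arrangement is the dual of the classical orchard problem. We use the standard solution that comes from a cyclic group on a cubic curve, which goes back to Sylvester (see~\cite{BGS74}).

\begin{theorem}\label{thm:small}
For every $g\geq3$, there is an admissible signed graph with $\lceil g^2/3\rceil$ vertices that bounds $\OK$, and hence also $\SP$.
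\end{theorem}

\begin{proof}
For $a=0,\dots,g-1$, put $\theta_a=\pi a/g$, and let $L_a$ be the great circle orthogonal to
\[
(\cos\theta_a,\ \sin\theta_a,\ \sin3\theta_a).
\]
These circles are distinct. A nonzero vector $(\alpha,\beta,\lambda)$ lies in the plane of $L_a$ exactly when the function $\alpha\cos\theta+\beta\sin\theta+\lambda\sin3\theta$ vanishes at $\theta_a$. Multiplying by $2\mathrm{i}e^{3\mathrm{i}\theta}$ and setting $w=e^{2\mathrm{i}\theta}$ turns this function into the nonzero polynomial
\[
\lambda w^3+(\beta+\mathrm{i}\alpha)w^2+(\mathrm{i}\alpha-\beta)w-\lambda .
\]
The angles $\theta_a$ give distinct values of $w$, so no four circles are concurrent.

If three distinct circles $L_a,L_b,L_c$ are concurrent, then $\lambda\neq0$ and the three roots have product $1$. This means that $a+b+c\equiv0\pmod g$. Conversely, if this congruence holds, then
$\sin(\theta-\theta_a)\sin(\theta-\theta_b)\sin(\theta-\theta_c)$
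is a nonzero linear combination of $\cos\theta$, $\sin\theta$ and $\sin3\theta$, so the three circles are concurrent.

Let $t_j$ be the number of antipodal pairs of points lying on exactly $j$ circles, and let $\delta=\gcd(3,g)$. Of the $g^2$ ordered triples in $\Z_g$ with sum $0$, exactly $3g-2\delta$ have a repeated entry. Hence $t_3=(g^2-3g+2\delta)/6$. Counting pairs of circles gives $t_2+3t_3=\binom g2$, and Euler's formula gives $2(1+t_2+2t_3)$ regions. So for $\mathcal A=\{L_0,\dots,L_{g-1}\}$, the order of $B(\mathcal A)$ is
\[
1+\binom g2-t_3=1+\frac{g^2-\delta}{3}=\left\lceil\frac{g^2}{3}\right\rceil .
\]
It bounds $\OK$ by Theorems~\ref{thm:arr} and~\ref{thm:main}.
\end{proof}

\subsection{Application to projective cubes}

The signed projective cube $SPC(g-1)$ is the signed graph whose double cover is the $g$-dimensional hypercube, with $-x$ the vertex antipodal to $x$ (see~\cite{CNS24}). Recording on which side of each circle a region lies embeds the double cover of $B(\mathcal A)$ in this hypercube, and the embedding commutes with the antipodal maps. So, up to resigning, $B(\mathcal A)$ is a subgraph of $SPC(g-1)$.

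\begin{corollary}\label{cor:spc}
The class $\OK$ is bounded by $SPC(g-1)$, and even by a subgraph of it with $\lceil g^2/3\rceil$ vertices.
\end{corollary}

Guenin's conjecture~\cite{Gu05} asserts that $SPC(g-1)$ bounds the admissible signed graphs with no odd-$K_5$ minor. Corollary~\ref{cor:spc} confirms it for those with no odd-$K_4$ minor, with a target of quadratic order.

\section{Concluding remarks}\label{sec:concl}

\subsection{Relation to related work}

The triple property, and the idea of proving necessity by attaching witnesses to a minimal bound, come from~\cite{BFN17,BFN19}. The bounds of order $\lfloor g^2/2\rfloor$ in~\cite{FNX23} are the twisted tubes, which are grid-like. The saving in Theorem~\ref{thm:small} comes from hexagonal faces: they need fewer vertices than squares, and are still too short to wind around a lattice point.

The closest precedent for Theorem~\ref{thm:fold} is the work of Tanigawa~\cite{T16}. He combined Theorem~\ref{thm:LS} with gluing along digons to map weighted odd-$K_4$-minor-free signed graphs to the round sphere. There, any two pairs of points at the same distance are equivalent under an isometry. A finite target need not have this symmetry, so we must record which pairs can be glued on, and this is where crosses appear.

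\subsection{Future work and conclusion}

Let $n(g)$ be the least order of an admissible bound for $\OK$. For a pair at distance $\lfloor g/2\rfloor$, the triple property requires a different point for each of $(\lfloor g/2\rfloor+1)(\lceil g/2\rceil+1)$ good triples. For odd $g$, this count gives the lower bound of He, Sun and Naserasr quoted in~\cite{BFN17}. Thus
\[
\tfrac12\left(\lfloor g/2\rfloor+1\right)\left(\lceil g/2\rceil+1\right)\ \leq\ n(g)\ \leq\ \lceil g^2/3\rceil ,
\]
and the same inequalities hold for $\SP$. For $\SP$ the upper bound is not always exact, since the optimal orders for $g=5$ and $g=7$ are $8$ and $15$~\cite{BFN17}.

We have not been able to close the gap between the constants $1/8$ and $1/3$. A different choice of arrangement in Theorem~\ref{thm:arr} cannot improve the constant: $3t_3\leq\binom g2$ forces $B(\mathcal A)$ to have more than $g(g-1)/3$ vertices.

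\begin{problem}
Is $n(g)=(1/3+o(1))g^2$? Does the same hold for the least order of an admissible bound for $\SP$?
\end{problem}

\end{document}
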